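# ON THE ANTI-CONCENTRATION AND NOISE STABILITY OF CONVEX SETS FOR STABLE AND RELATED LAWS

Claude

*Autonomous unpublished manuscript*

Dimension-free bounds are proved for the density of the maximum of a stable vector and for the stable perimeter of convex sets, and the i.i.d. laws under which all convex sets are uniformly noise stable are characterized.

Let $G$ be a Gaussian vector in $\mathbb R^d$ whose coordinates have variance at least $\sigma^2$. An inequality of Nazarov [17] (see also [7]) states that, for $x\in\mathbb R$ and $h>0$,

$$P\Big(x<\max_j G_j\le x+h\Big)\le \frac h\sigma\big(\sqrt{2\log d}+2\big).\tag{1}$$

The growth in $d$ cannot be avoided. Likewise, the largest Gaussian perimeter of a convex set has order $d^{1/4}$ (Ball [1] and Nazarov [17]; see Livshyts [16] for other measures).

Much less is known for heavy tails. Byczkowski and Samotij [5] proved that the law of a seminorm of a symmetric stable vector is absolutely continuous, apart from a possible atom. Lifshits [15] showed that the norm of a nondegenerate strictly $\alpha$-stable vector has a bounded density if $\alpha<1$, and that this can fail if $1<\alpha<2$. Cattaneo, Masini and Underwood [6] obtained dimension-free versions of (1) for certain identically distributed coordinates whose copula has a convex diagonal. They also showed that, without an assumption on the copula, the best bound is linear in $d$. The form that (1) takes for a general stable vector appears to have remained open. We show that the dimension disappears: for every $\alpha$-stable vector $X$, $0<\alpha<2$, whose coordinates have right tails of scale at least $\sigma$,

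$$P\Big(x<\max_j X_j\le x+h\Big)\le C_\alpha\frac h\sigma .\tag{2}$$

This gives a dimension-free answer to Ball's perimeter problem for stable laws, with the exact order as $\alpha\to2$.

A parallel question concerns noise. If each coordinate is resampled with probability $\delta$, membership in a half-space changes with probability $O(\sqrt\delta)$. This is due to Peres [18] on the discrete cube and to Blais, O'Donnell and Wimmer [3] for all product measures. For an intersection of $p$ half-spaces on the cube, Kane [10] proved the bound $O(\sqrt{\delta\log p})$. We determine exactly for which i.i.d. laws there is a bound free of both $p$ and $d$ (Theorem 2), and we find the best exponent of $\delta$ for symmetric stable laws (Theorem 3). All the upper bounds come from making a few jumps large and counting the ways in which this can be undone.

Let $X$ be $\alpha$-stable in $\mathbb R^d$, $0<\alpha<2$, not necessarily symmetric or centered. Its Lévy measure satisfies $\nu(tB)=t^{-\alpha}\nu(B)$ for $t>0$. By the Lévy–Itô decomposition [20], we may write $X=X(\eta)$, where $\eta$ is a Poisson process with intensity $\nu$ and

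$$X(\eta)=b+\lim_{n\to\infty}\bigg(\sum_{y\in\eta,\ \|y\|>1/n}y-\int_{1/n<\|y\|\le1}y\,\nu(dy)\bigg).$$

Denoting by $\eta+y$ the configuration with an added point $y$, we have $X(\eta+y)=X(\eta)+y$. We use the Mecke formula ([13], Chapter 4): for measurable $F\ge0$,

$$E\sum_{(v_0,\dots,v_m)}F(\eta-v_0-\dots-v_m,\,v)=\int EF(\eta,v)\,\nu^{m+1}(dv),\tag{3}$$

where the sum runs over ordered tuples $v=(v_0,\dots,v_m)$ of distinct points of $\eta$.

Assume that, for some $\sigma>0$,

$$\nu\{y:y_j>1\}\ge\sigma^\alpha,\qquad j=1,\dots,d.\tag{4}$$

Let $M=\max_jX_j$, let $J$ be the first index attaining this maximum, and set

$$c=\max_{y\in\eta}y_J,\qquad \Lambda=\nu\{z:z_J>3c\}.$$

These are functions of $\eta$. By (4) and scaling, almost surely the maximum $c$ exists, $c>0$ and $\Lambda\ge(\sigma/3c)^\alpha$. Our first theorem rests on the following estimate.

LEMMA 1. *For every integer $m\ge0$, $x\in\mathbb R$ and $h>0$,*

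$$E\big[c\Lambda^m;\ x<M\le x+h,\ c\ge h\big]\le\alpha4^\alpha(m+1)!\,h\,P(M>x+h).\tag{5}$$

PROOF. Call a configuration *admissible* if $x<M\le x+h$ and $c\ge h$. Given a configuration $\eta'$, distinct points $v_0,\dots,v_m$ of $\eta'$ and $s\in(0,1/4]$, form

$$\eta=\eta'-v_0-\dots-v_m+sv_0 .$$

Call $(v,s)$ *good* if $\eta$ is admissible and, with $J$ and $c$ computed from $\eta$,

$$sv_{0,J}=c,\qquad v_{l,J}>3c\quad(1\le l\le m).$$

Put

$$N(\eta')=\sum_{(v_0,\dots,v_m)}\int_0^{1/4}\mathbf 1_{\{(v,s)\text{ good}\}}\,v_{0,J}\,ds .$$

We first compute $EN$. Apply (3) and integrate over $v_1,\dots,v_m$, which produces $\Lambda^m$. The substitution $y=sv_0$ turns $\nu(dv_0)$ into $s^\alpha\nu(dy)$ and $v_{0,J}$ into $c/s$. Applying (3) again, to the single point $y$, gives

$$EN=\int_0^{1/4}s^{\alpha-1}ds\ E[c\Lambda^m;\ \eta\text{ admissible}].\tag{6}$$

It thus suffices to prove that

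$$N(\eta')\le(m+1)!\,h\,\mathbf 1_{\{M(\eta')>x+h\}}.\tag{7}$$

Let $(v,s)$ be good, with associated $\eta,J,c$, and let $S=\{v_0,\dots,v_m\}$. In passing from $\eta$ to $\eta'$, each point of $S$ raises $X_J$ by at least $3c$. In particular $M(\eta')>x+h$.

We claim that every good pair uses the same set $S$. Suppose that another one uses $S''\ne S$ and produces $\eta''$. Let $q=|S\setminus S''|=|S''\setminus S|\ge1$, and compare $X_J(\eta'')$ with $X_J(\eta)$. Each point of $S\setminus S''$ gives a gain of at least $3c$. Each point of $S''\setminus S$ belongs to $\eta$, so its $J$th coordinate is at most $c$, and shrinking or deleting it loses at most $c$. The points of $S\cap S''$ have positive $J$th coordinates and together contribute at most $c$ to $X_J(\eta)$, so they lose at most $c$ in total. Therefore

$$X_J(\eta'')\ge X_J(\eta)+3cq-cq-c\ge M(\eta)+c>x+h,$$

and $\eta''$ is not admissible. This proves the claim, so at most $(m+1)!$ tuples contribute to $N(\eta')$.

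Fix one of them. The function $\varphi(s)=M(\eta)$ is convex and piecewise linear, and $\varphi'(s)=v_{0,J}$ outside a finite set. If $(v,s)$ is good, then $v_{0,J}>0$ and $\varphi(s)\in(x,x+h]$. By convexity, $\varphi'$ is positive only on an interval where $\varphi$ increases. The integral over $s$ is therefore at most $h$, and (7) follows. □

THEOREM 1. *Let $X$ be an $\alpha$-stable vector in $\mathbb R^d$, $0<\alpha<2$, satisfying (4), and let $M=\max_jX_j$. Then, for all $x\in\mathbb R$ and $h>0$,*

$$P(x<M\le x+h)\le C_\alpha\frac h\sigma P(M>x),\tag{8}$$

*where $C_\alpha=3\alpha4^\alpha\big(1+(\lceil1/\alpha\rceil+1)!\big)$. In particular, $C_\alpha\le288$ for $\alpha\ge1$.*

PROOF. Divide $(x,x+h]$ into $n$ equal intervals, apply (5) to each, add, and let $n\to\infty$. Since $c>0$ almost surely,

$$E[c\Lambda^m;\ x<M\le x+h]\le\alpha4^\alpha(m+1)!\,h\,P(M>x).\tag{9}$$

For $m=\lceil1/\alpha\rceil$ we have $1\le(3c/\sigma)(1+\Lambda^m)$. Indeed, this is clear if $3c\ge\sigma$, and otherwise $\Lambda^m\ge(\sigma/3c)^{\alpha m}\ge\sigma/3c$. Now use (9) with this $m$ and with $m=0$. □

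REMARK 1. (i) Let $(X_t)$ be a countable, jointly $\alpha$-stable family, each member of which satisfies (4), and suppose that $\sup_tX_t<\infty$ almost surely. Passing to the limit from finite subfamilies shows that the supremum has a density bounded by $C_\alpha/\sigma$. Hence the atom allowed in [5] and the unbounded densities of [15] can only occur when the scales of the marginals are not bounded below. Positive jumps are needed for (8), since it implies an exponential lower bound on the right tail of $M$.

(ii) Suppose that $\nu\{y:\langle a,y\rangle>1\}\ge\sigma^\alpha$ for every unit vector $a$. For symmetric independent coordinates this follows from (4), because $\|a\|_\alpha\ge\|a\|_2$. The signed distance to the boundary of a convex set $K$ is a countable supremum of functions $\langle a,\cdot\rangle-b_a$ with $\|a\|=1$. By (i),

$$P\big(\operatorname{dist}(X,\partial K)\le\varepsilon\big)\le2C_\alpha\varepsilon/\sigma,$$

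and the maximal perimeter satisfies

$$\Gamma(X):=\sup_{K\text{ convex}}\ \liminf_{\varepsilon\downarrow0}\frac{P(0<\operatorname{dist}(X,K)\le\varepsilon)}{\varepsilon}\le\frac{C_\alpha}\sigma.\tag{10}$$

(iii) The bounds (2) and (10) have the right order as $\alpha\to2$. Let $X^{(d)}$ have characteristic function $e^{-\|u\|^\alpha}$ on $\mathbb R^d$. Then, with absolute constants,

$$\sup_d\Gamma(X^{(d)})\asymp(2-\alpha)^{-1/2},\qquad1\le\alpha<2.\tag{11}$$

For these vectors $\sigma^\alpha\asymp\sin(\pi\alpha/2)\asymp2-\alpha$ ([19], Property 1.2.15). Since $(2-\alpha)^{-1/\alpha}\le2(2-\alpha)^{-1/2}$, the upper bound follows from (10).

For the lower bound, write $X^{(d)}=\sqrt{2A}\,G$, with $G$ standard normal and $A$ an independent positive $\rho$-stable variable, $\rho=\alpha/2$. Kanter's representation [11] is

$$A=\frac{\sin\rho U}{(\sin U)^{1/\rho}}\Big(\frac{\sin(1-\rho)U}{W}\Big)^{(1-\rho)/\rho},$$

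where $U$ is uniform on $(0,\pi)$ and $W$ is an independent standard exponential variable. On the event $\{\pi/4\le U\le\pi/2,\ 1\le W\le2\}$,

$$\log A=\frac{1-\rho}\rho\log(1-\rho)+O(2-\alpha).$$

Take $d=\lceil e^{1/(2-\alpha)}\rceil$ and define $u$ by $P(G_1>u)=1/d$, so that $u\asymp(2-\alpha)^{-1/2}$. Since $P(G_1>u+1/u)\le1/(ed)$, the maximum of $G$ lies in $(u,u+1/u]$ with probability at least $1-2/e$. Thus $M$ lies in a fixed interval of length $O(\sqrt{2-\alpha})$ with probability bounded below. Its density at some $x$ is then at least a constant times $(2-\alpha)^{-1/2}$. This density is the integral of the continuous density of $X^{(d)}$ over the facets of $(-\infty,x]^d$, which by Fatou's lemma is at most the perimeter of that orthant. This proves (11).

We turn to noise stability. Let $\mu$ be a nondegenerate probability measure on $\mathbb R$ and let $\xi=(\xi_1,\dots,\xi_d)$ have law $\mu^d$. Let $\xi^\delta$ be obtained by resampling each coordinate independently with probability $\delta\in(0,1]$. Define

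$$NS_\delta(K)=P(\xi\in K,\ \xi^\delta\notin K),\qquad S_\mu(\delta)=\sup NS_\delta(K),$$

the supremum being over all $d$ and all closed convex $K\subset\mathbb R^d$. If $g=\sum_Sg_S$ is the Hoeffding decomposition of $g\in L^2(\mu^d)$, then (see, e.g., [3])

$$\tfrac12E\big(g(\xi)-g(\xi^\delta)\big)^2=\sum_S\big(1-(1-\delta)^{|S|}\big)\|g_S\|_2^2.\tag{12}$$

In particular, $NS_\delta(K)\le\operatorname{Var}\mathbf 1_K(\xi)\le1/4$. Set

$$H(r)=E\min(1,\xi_1^2/r^2),\qquad H(\infty)=0.$$

Our criterion is the existence of a constant $L$, necessarily at least $2$, such that

$$H(r)\le L\min\{P(\xi_1>r),\,P(\xi_1<-r)\}\qquad\text{for all }r>0.\tag{13}$$

A closed convex set is a decreasing limit of polyhedra. For upper bounds we may therefore take

$$K=\{x:\ell_a(x)\le0\text{ for all }a\in\mathcal A\},\qquad\ell_a(x)=\langle a,x\rangle-b_a,$$

where $\mathcal A$ is a finite set of nonzero vectors. Let

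$$w_{a,i}(x,r)=\min\big(1,(a_ix_i)_+^2/r^2\big)+H(r/|a_i|),\qquad\Psi_a(x,r)=\sum_{i=1}^dw_{a,i}(x,r).$$

As a function of $r>0$, $\Psi_a$ is continuous, nonincreasing and tends to $0$, while $r^2\Psi_a$ is nondecreasing. Changing one coordinate of $x$ changes $\Psi_a$ by at most $1$. Finally, put

$$Q(x)=\min\{\Psi_a(x,\ell_a(x)):\ell_a(x)>0\},\qquad F(k)=P(k<Q(\xi)<\infty),$$

with $Q=\infty$ on $K$.

Two lemmas are needed. The first holds for every $\mu$. It follows the familiar method of estimating an Efron–Stein sum for a supremum by freezing the optimal index (see [4], Chapters 3 and 7).

LEMMA 2. *For every $\delta\in(0,1]$,*

$$NS_\delta(K)\le6\delta\int_0^{1/\delta}F(k)\,dk.\tag{14}$$

PROOF. Let $k=1/\delta$ and $g=\sqrt{k/\max(Q,k)}$, so that $g=0$ on $K$ and $g=1$ on $\{Q\le k\}$. Fix $x\notin K$, let $a$ attain $Q(x)$, and put $\ell=\ell_a(x)$. Let $x'$ be obtained by replacing $x_i$ with $z$, and set

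$$u=\min(1,(a_ix_i)_+/\ell),\qquad v=\min(1,|a_iz|/\ell).$$

We claim that $g(x')\ge(1-u-2v)g(x)$. We may assume that $u+v<1$. Then $\ell_a(x')\ge(1-u-v)\ell>0$, so

$$Q(x')\le(1-u-v)^{-2}\Psi_a(x',\ell)\le(1-u-v)^{-2}(Q(x)+v^2).$$

As $k\ge1$, this gives $g(x')\ge(1-u-v)(1+v^2)^{-1/2}g(x)$, which implies the claim.

Now use $(u+2v)^2\le5(u^2+v^2)$, integrate over $z$ and sum over $i$:

$$\sum_i\int\big(g(x)-g(x')\big)_+^2\,\mu(dz)\le5g(x)^2Q(x)=5\min(Q(x),k).$$

For $x\in K$ the left-hand side vanishes. Let $\xi^{(i)}$ be $\xi$ with its $i$th coordinate resampled. By (12), the inequality $1-(1-\delta)^{|S|}\le\delta|S|$ and exchangeability,

$$E\big(g(\xi)-g(\xi^\delta)\big)_+^2\le\delta\sum_iE\big(g(\xi)-g(\xi^{(i)})\big)_+^2\le5\delta\int_0^kF(t)\,dt.$$

Finally, $NS_\delta(K)=P(\xi\notin K,\ \xi^\delta\in K)\le F(k)+E(g(\xi)-g(\xi^\delta))_+^2$, and $F(k)\le\delta\int_0^kF$. □

For the second lemma, let $A\subset\mathbb R^d$ be a Borel set. To each $x\in A$ attach, in a Borel way, a vector $a\in\mathcal A$, a number $r>0$ and a set of indices $I$. For $T\ge2$, call $x'$ a *$T$-enlargement of $x$ at $i$* if $i\in I$, the two points differ only in coordinate $i$, and

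$$a_ix_i'>T\max(|a_ix_i|,r).$$

In that case

$$|x_i|\le|x_i'|,\qquad a_i(x_i'-x_i)\ge(T-1)r.\tag{15}$$

We will often combine (15) with the elementary fact that, for real $a_i,y,z$,

$$|z|\le|y|\quad\Longrightarrow\quad a_i(z-y)\ge-2(a_iy)_+.\tag{16}$$

Let $N(x')$ be the number of indices $i$ such that $x'$ is a $T$-enlargement at $i$ of some point of $A$. This is a sum of indicators of analytic sets, so it is universally measurable. Let $\Theta(T)=\sup_rH(r)/H(Tr)$, and note that $\Theta(T)\le T^2$.

LEMMA 3. *Under (13),*

$$E\Big[\sum_{i\in I}w_{a,i}(\xi,r);\ \xi\in A\Big]\le3L\,\Theta(T)\,EN(\xi).\tag{17}$$

PROOF. Fix $i$ and all the other coordinates. Let $V$ be the set of values $v=x_i$ for which $x\in A$, $i\in I$ and $a_i\ne0$. Let $V'$ be the set of $i$th coordinates of the $T$-enlargements at $i$ of these points. By Fubini's theorem, it is enough to show that $\int_Vw_{a,i}\,d\mu\le3L\Theta(T)\mu(V')$ when $V$ is nonempty.

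Put $\rho(v)=r/|a_i|$, $m(v)=\max(|v|,\rho(v))$ and $m_0=\inf_Vm(v)$. By monotone convergence we may assume that $m_0>0$. Considering the cases $\rho(v)\ge|v|$ and $\rho(v)<|v|$ separately,

$$w_{a,i}\le\frac{2v^2}{m(v)^2}+H(m(v))\le2\min(1,v^2/m_0^2)+H(m_0).$$

Hence $\int_Vw_{a,i}\,d\mu\le3H(m_0)$. For each $v\in V$, the set $V'$ contains one of the half-lines $\{\pm z>Tm(v)\}$. By (13) and the continuity of $H$, we get $L\mu(V')\ge H(Tm_0)\ge H(m_0)/\Theta(T)$. □

These estimates lead to a dichotomy which covers all laws on the line.

THEOREM 2. *Let $\mu$ be a nondegenerate probability measure on $\mathbb R$. If (13) holds, then*

$$S_\mu(\delta)\le7\delta^\gamma,\qquad\gamma=\frac1{1537L},\tag{18}$$

*for all $\delta\in(0,1]$. If (13) holds for no $L$, then $S_\mu(\delta)=1/4$ for all $\delta\in(0,1]$.*

PROOF. Assume (13) and fix $k\ge16$. Let $A=\{k<Q<\infty\}$. For $x\in A$, let $a$ be the first vector attaining $Q(x)$, and let $r>\ell_a(x)$ be the smallest number such that

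$$\Psi_a(x,r)=k/8.\tag{19}$$

Take $I=\{1,\dots,d\}$ and $T=2$. We show that

$$N(x')\le16\,Q(x')\,\mathbf 1_{\{Q(x')\le k\}}.\tag{20}$$

Let $x'$ be an enlargement of some $x\in A$ at $i$. By (15), $\ell_a(x')>r$, and so

$$Q(x')\le\Psi_a(x',r)\le k/8+1\le k.$$

Let $a'$ be the first vector attaining $Q(x')$, and let $\ell'=\ell_{a'}(x')$. If we had $a_i'x_i'\le\ell'/4$, then (15) and (16) would give $\ell_{a'}(x)\ge\ell'/2$. It would follow that

$$Q(x)\le4\Psi_{a'}(x,\ell')\le4(Q(x')+1)\le k/2+8\le k,$$

contrary to $x\in A$. So every index counted by $N(x')$ satisfies $a_i'x_i'>\ell'/4$ and contributes at least $1/16$ to $Q(x')$. This is (20).

Let $R(k)=\int_0^kF=E[Q;\,Q\le k]+kF(k)$. By (17), (19) and (20),

$$kF(k)\le1536L\,\big(R(k)-kF(k)\big).$$

Hence $kR'(k)\le(1-\gamma)R(k)$ for almost every $k\ge16$, so $k^{\gamma-1}R(k)$ is nonincreasing on $[16,\infty)$. Since also $R(k)\le k$, we obtain

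$$kF(k)\le R(k)\le16^\gamma k^{1-\gamma},\qquad k>0.\tag{21}$$

Lemma 2 now yields (18).

For the converse, note first that the existence of a constant in (13) is invariant under translation. Indeed, suppose that (13) holds for $\xi_1-m$, with function $\tilde H$. Both tails of $\xi_1$ are then positive everywhere, so only $r\ge|m|+1$ needs checking. For these $r$ we have $r^2\tilde H(r)\ge\tilde H(1)>0$, and thus, for some constant $C$,

$$H(r)\le2\tilde H(r)+2m^2/r^2\le C\tilde H(2r)\le CL\,P(\pm\xi_1>r).$$

Suppose now that (13) holds for no $L$. After a translation and possibly a reflection, which do not affect $S_\mu$, we may assume that $0$ is a median of $\mu$ and that

$$\inf_{r>0}P(\xi_1>r)/H(r)=0.\tag{22}$$

We truncate at level $r$, using exponential moments below $r$ and a union bound above it; see [8] for this classical device in the setting of stable vectors.

Fix $\varepsilon\in(0,1/10)$. Define $\lambda$ by $e^{-\delta\lambda/50}=\varepsilon$, and let $B=e^{16(\lambda+1)}$. By (22), we can choose $r$ such that, with $H=H(r)$ and $n=\lceil\lambda/H\rceil$,

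$$nP(\xi_1>r)\le\varepsilon/(2B).\tag{23}$$

Let $Y_i=\exp(\min(\xi_i,r)/r)$. Then $1$ is a median of $Y_1$, $1/2\le EY_1\le e$, and

$$|Y_1-1|\le2\min(1,|\xi_1|/r),\qquad|\sqrt{Y_1}-1|\ge\tfrac13\min(1,|\xi_1|/r).$$

A median lies within one standard deviation of the mean. Therefore $\operatorname{Var}\sqrt{Y_1}\ge H/18$, while $\operatorname{Var}Y_1\le4H$. Let $W=\prod_{i\le n}(Y_i/EY_1)$, and let $W'$ be the same function of $\xi^\delta$. Then $EW=1$ and

$$EW^2\le(1+16H)^n\le B,\qquad E\sqrt{WW'}=\Big(1-\delta\,\frac{\operatorname{Var}\sqrt{Y_1}}{EY_1}\Big)^n\le\varepsilon.$$

Consider also $V=(EY_1)^{-n}\exp(\sum_{i\le n}\xi_i/r)$ and the corresponding $V'$. We have $V\ge W$, with equality unless some $\xi_i>r$. Set $q(t)=P(V>t)$ and $q_2(t)=P(V>t,\ V'>t)$. By (23) and the inequality $(w-B)_+\le w^2/(4B)$,

$$\int_0^Bq(t)\,dt\ge E\min(W,B)\ge\frac34,\qquad\int_0^Bq_2(t)\,dt\le E\sqrt{WW'}+\varepsilon\le2\varepsilon.$$

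So $q_2<3\varepsilon q$ at some $t>0$. Since $q_2\ge q^2$ by (12), also $0<q<3\varepsilon$.

The set $\{V\le t\}$ is a closed half-space of $\mathbb R^n$. As in the tribes construction [2], let $K\subset\mathbb R^{np}$ be the product of $p=\lceil(\log2)/q\rceil$ copies of it. Then

$$NS_\delta(K)=(1-q)^p-(1-2q+q_2)^p,$$

which tends to $1/2-1/4=1/4$ as $\varepsilon\to0$. □

REMARK 2. (i) By Lévy's criterion [14], a symmetric law satisfies (13) for some $L$ exactly when it is not in the domain of partial attraction of the normal law. Condition (13) holds for all non-Gaussian stable laws that are not totally skewed, and for some lattice laws, such as the symmetrized St. Petersburg law. It fails for every law with finite variance. We do not claim that the exponent in (18) is optimal.

(ii) If $0<\max_a\ell_a(x)\le h$, then $\min_a\sum_iH(h/|a_i|)\le Q(x)<\infty$. Thus, under (13), the estimate (21) gives a Kolmogorov–Rogozin type inequality for polyhedra. It needs no density and does not involve the number of facets:

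$$P\Big(0<\max_{a\in\mathcal A}\ell_a(\xi)\le h\Big)\le2\Big(\min_{a\in\mathcal A}\sum_iH(h/|a_i|)\Big)^{-\gamma}.$$

(iii) Let $\mu$ be atomless and satisfy (13), and divide $\mathbb R$ into $q$ intervals of equal mass. A convex set meets each line in an interval. So resampling one coordinate within its own cell changes $\mathbf 1_K$ with probability at most $2/q$. By the Efron–Stein inequality and (12), $\mathbf 1_K$ is within squared $L^2$ distance $2d/q+2S_\mu(1/D)$ of the span of the products of at most $D$ cell indicators. This span does not depend on $K$ and has dimension at most $(1+dq)^D$. Running the $L^1$ regression algorithm of [9] on it, as in [3], agnostically learns the class of *all* closed convex sets under a known $\mu^d$, in time polynomial in $d$ for each fixed accuracy. Under the Gaussian measure this task requires $2^{\Omega(\sqrt d)}$ examples [12].

Under a scaling assumption on $\mu$, the arguments of Lemmas 1 and 3 can be combined to reach the best exponent. For a symmetric $\alpha$-stable vector $X$, write $X=X(1)$, where $(X(t))$ is the associated Lévy process. Let $X^\delta$ be obtained by resampling its increment over $[1-\delta,1]$.

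THEOREM 3. *Let $1<\beta<2$ and $\kappa>0$, and let $\mu$ be a nondegenerate symmetric law such that*

$$\mu(tB)\ge\kappa t^{-\beta}\mu(B)\qquad\text{for all }t\ge1\text{ and all Borel sets }B.\tag{24}$$

*Then $S_\mu(\delta)\le C(\kappa,\beta)\,\delta^{1/\beta}$. Moreover, if $X$ is any symmetric $\alpha$-stable vector in $\mathbb R^d$ with $\alpha\le\beta$, then for every closed convex set $K$,*

$$P(X\in K,\ X^\delta\notin K)\le C(\alpha,\beta)\,\delta^{1/\beta}.\tag{25}$$

*For $1<\alpha=\beta<2$, the order $\delta^{1/\alpha}$ in (25) is attained by a half-space.*

PROOF. Below, $C$ denotes constants depending only on $\kappa$ and $\beta$. Since $H(r)=\int_0^12sP(|\xi_1|>sr)\,ds$, condition (24) implies (13) with $L=4/(\kappa(2-\beta))$, and also $\Theta(T)\le T^\beta/\kappa$.

Fix $k\ge32$, and define $A$, $a$ and $r$ as in (19). If $x\in A$ and $x''$ differs from $x$ in at most four coordinates, then

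$$\langle a,x''-x\rangle\ge r\quad\Longrightarrow\quad x''\notin A,\tag{26}$$

because in that case $Q(x'')\le\Psi_a(x'',r)\le k/8+4\le k$. Let $c=\max_i(a_ix_i)_+$, and let $j$ be the first index attaining it. Split $A$ into

$$A_0=\{c<r\},\qquad A_\varepsilon=\{\varepsilon c/2<r\le\varepsilon c\},\quad\varepsilon=1,\tfrac12,\tfrac14,\dots.$$

In the comparisons that follow, $a,r,c,j$ always refer to the point $x$.

Suppose that a point is a $4$-enlargement of $x\in A_0$ at $i$ and of $x''\in A_0$ at $i''\ne i$. By (15) and (16), $\langle a,x''-x\rangle\ge3r-2c\ge r$, which contradicts (26). So Lemma 3 applies to $A_0$ with $N\le1$, and

$$P(\xi\in A_0)\le C/k.\tag{27}$$

Next fix $\varepsilon$. Let $\mathcal T=\{4(1+\varepsilon)^l:l=0,\dots,1/\varepsilon-1\}\subset[4,11]$. For $x\in A_\varepsilon$ and $t\in\mathcal T$, let $\tau_t(x)$ be $x$ with its $j$th coordinate multiplied by $t$. We claim that $(x,t)\mapsto\tau_t(x)$ is injective. Suppose that $\tau_t(x)=\tau_{t''}(x'')$, and let $j''$ be the index attached to $x''$. If $j''\ne j$, then $\langle a,x''-x\rangle\ge3c-2c\ge r$. If $j''=j$ and, say, $t>t''$, then $\langle a,x''-x\rangle=c(t/t''-1)\ge\varepsilon c\ge r$. Both cases contradict (26), which proves the claim. By (24) and Fubini's theorem, the image $A'$ of this map satisfies

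$$P(\xi\in A')\ge\frac{\kappa}{121\,\varepsilon}P(\xi\in A_\varepsilon).\tag{28}$$

We now apply Lemma 3 to $A'$ with $T=8/\varepsilon$. To $\tau_t(x)$ we attach the $a$ and $r$ of $x$, and $I=\{1,\dots,d\}\setminus\{j\}$. The sum in (17) is then at least $k/8-2\ge k/16$.

Suppose that $x'$ is an enlargement of $\tau_t(x)$ at $i$ and of $\tau_{t''}(x'')$ at $i''$. If $\{i,j\}$ and $\{i'',j''\}$ are disjoint, then

$$\langle a,x''-x\rangle\ge3c+(T-1)r-4c.$$

If $j=j''$ and $i\ne i''$, then $x_j''$ has the sign of $x_j$, and

$$\langle a,x''-x\rangle\ge-c+(T-1)r-2c.$$

Since $c<2r/\varepsilon$, both right-hand sides are at least $r$, and (26) excludes both cases. Thus, given $x'$, any two of these pairs of indices intersect, and $j''$ determines $i''$. Once one pair $(i,j)$ is fixed, every pair has $i''\in\{i,j\}$ or $j''\in\{i,j\}$. Hence $N(x')\le4$, and Lemma 3 gives $P(\xi\in A')\le C\varepsilon^{-\beta}/k$. By (28),

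$$P(\xi\in A_\varepsilon)\le C\varepsilon\min(1,\varepsilon^{-\beta}/k).$$

Summing over $\varepsilon$, and using (27) and $\beta>1$, we find $F(k)\le Ck^{-1/\beta}$. After enlarging $C$, this also holds for $k<32$. Lemma 2 gives the first assertion.

For (25), let $\mu$ have characteristic function $e^{-|u|^\alpha}$. Its density is comparable to $(1+|x|)^{-1-\alpha}$, so (24) holds. The characteristic function of $X$ is $\exp(-\int|\langle u,v\rangle|^\alpha\pi(dv))$ for some probability measure $\pi$ on a sphere centered at the origin. Choose points $v_1,v_2,\dots$ on that sphere whose empirical measures converge to $\pi$, and put

$$X_n=n^{-1/\alpha}\sum_{i\le n}\xi_iv_i,\qquad X_n^\delta=n^{-1/\alpha}\sum_{i\le n}\xi_i^\delta v_i.$$

The characteristic function of $(X_n,X_n^\delta)$ at $(u,u')$ converges to

$$\exp\Big\{-\int\Big((1-\delta)|\langle u+u',v\rangle|^\alpha+\delta|\langle u,v\rangle|^\alpha+\delta|\langle u',v\rangle|^\alpha\Big)\pi(dv)\Big\},$$

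which is that of $(X,X^\delta)$. Let $K_s$ be the closed $s$-neighborhood of $K$. Its preimage under a linear map is closed and convex, so the portmanteau theorem gives

$$P(X\in\operatorname{int}K_s,\ X^\delta\notin K_s)\le S_\mu(\delta).$$

Letting $s\downarrow0$ proves (25).

Finally, take $d=1$, $K=(-\infty,0]$ and $\delta\le1/2$. With probability at least a constant times $\delta^{1/\alpha}$, we have $|X(1-\delta)|\le\delta^{1/\alpha}$, the last increment is less than $-\delta^{1/\alpha}$, and its resampled copy exceeds $\delta^{1/\alpha}$. On this event $X\in K$ and $X^\delta\notin K$. □
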